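\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On monic Galois polynomials of bounded root height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$ we find the asymptotic number of monic integral polynomials of degree $|G|$ with Galois group $G$, given trace and bounded root height. For $|G|\ge5$ the error term saves a power, and we also count all traces together. For $|G|\ge50$ the error term is optimal in the latter count, and also in the count of real-rooted polynomials of given trace.
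\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n$. A \emph{$G$-polynomial} is an irreducible $f=t^n+a_1t^{n-1}+\dots+a_n\in\ZZ[t]$ with Galois group isomorphic to $G$. Its trace is $-a_1$ and its root height is $H(f)=\max|a_i|^{1/i}$. Let $N_G(H)$ count the $G$-polynomials with $H(f)\le H$, and let $N_G(H;\tau)$ count those of trace $\tau$. Bhattacharya and O'Desky \cite[Theorem~1]{BO} evaluated $N_{C_3}(H;1)$ with error $O(H^{1+\eps})$. We evaluate $N_G(H;\tau)$ for all $G$ and $\tau$.

The constants are sums over \emph{$G$-fields}, the Galois extensions $K\subset\CC$ of $\QQ$ with group $G$. Let $\Delta_K$ be the absolute value of the discriminant, and write $\Tr\OO_K=\nu_K\ZZ$ with $\nu_K>0$. Give $K\otimes\RR$ the norm $\|x\|^2=\sum_\sigma|\sigma x|^2$. Let $\omega_K$ be the volume of the set of $x$ whose characteristic polynomial has root height at most $1$, and let $\omega_K^0$ be the volume of its trace-zero slice. These depend only on $n$ and on whether $K$ is real. Put
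\[
c_G=\frac1n\sum_K\frac{\omega_K}{\sqrt{\Delta_K}},\qquad
c_G(\tau)=\frac1{n^{3/2}}\sum_{K:\ \nu_K\mid\tau}\frac{\nu_K\,\omega_K^0}{\sqrt{\Delta_K}}.
\]
Call $G$ \emph{large} if $n\ge50$, or if $G$ is nilpotent and $n\ge13$.

\begin{theorem}\label{main}
Let $n\ge5$, $G\not\cong S_3$ and $\tau\in\ZZ$. The series above converge, and
\[
N_G(H;\tau)=c_G(\tau)H^{n-1}+O(H^{n-1-\delta}),\qquad N_G(H)=c_GH^n+O(H^{n-\delta})
\]
with $\delta=\frac13$. One may take any $\delta<1$ if $G$ is nilpotent, and $\delta=1$ if $G$ is large. If $c_G>0$, the error in the second formula is not $o(H^{n-1})$.
\end{theorem}

Here $c_G>0$ exactly when a $G$-field exists, and $c_G(1)>0$ exactly when a tamely ramified one exists.

The closest earlier result is due to O'Desky \cite[Theorem~2]{O1}. For cyclic $G$ with $n\ge5$ he found the leading term, without a rate, for the polynomials with linearly independent roots, and he expected this restriction to be unnecessary. In \cite[\S1.1.1]{O1} he also records an argument of Bhargava which assumes Malle's conjecture, sums over fields, and leads to a formula of the shape $N_G(H)\sim c_GH^n$. Theorem~\ref{main} proves that formula unconditionally. The count by size of coefficients is a different problem, for which see \cite{Xiao,BPo}.

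Cyclic cubics have real roots, and for such polynomials we can say more. Let $N_G^+(H;\tau)$ count the real-rooted ones, and let $c_G^+(\tau)$ be the part of $c_G(\tau)$ coming from real fields. For odd $n$ these equal $N_G(H;\tau)$ and $c_G(\tau)$.

\begin{theorem}\label{real}
If $G$ is large, then $N_G^+(H;\tau)=c_G^+(\tau)H^{n-1}+O(H^{n-3})$. If $c_G^+(\tau)>0$, the error is not $o(H^{n-3})$.
\end{theorem}

For $S_3$ the predicted formula is false, although Malle's bound holds.

\begin{theorem}\label{sthree}
For $G=S_3$ there are constants $c'>0$ and $c'(\tau)\ge0$ such that
\[
N_G(H;\tau)=(c_G(\tau)+c'(\tau))H^5+O(H^{4+\eps}),\qquad N_G(H)=(c_G+c')H^6+O(H^{5+\eps}).
\]
Moreover $c'(\tau)>0$ if and only if $\tau$ is even.
\end{theorem}

Clearly $N_{C_2}(H;\tau)=2H^2+O(H)$, so three groups remain. Let $E=\QQ(\sqrt{-3})$ and $\Pi(s)=\prod_{p\equiv1\,(3)}(1+2p^{-s})$, and put
\[
F_\tau(s)=\begin{cases}\frac12(1-3^{-s})(\Pi(s)-1)\zeta_E(s)&\text{if }3\nmid\tau,\\
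\big((3^{-s}+2\cdot9^{-s})\Pi(s)-3^{-s}\big)\zeta_E(s)&\text{if }3\mid\tau.\end{cases}
\]

\begin{theorem}\label{small}
For every $\tau$, with positive constants $c$ depending on $\tau$ and the group,
\begin{align*}
N_{C_3}(H;\tau)&=\operatorname{Res}_{s=1}\big(F_\tau(s)(3H^2)^s/s\big)+O(H\log^7H),\\
N_{C_4}(H;\tau)&=cH^3\log H+O(H^3),\\
N_{C_2^2}(H;\tau)&=\begin{cases}cH^3\log^3H+O(H^3\log^2H)&\text{if $\tau$ is odd,}\\ cH^4+O(H^3\log^3H)&\text{if $\tau$ is even.}\end{cases}
\end{align*}
\end{theorem}

For $3\nmid\tau$ the residue is $CH^2\log H+(C\log\sqrt3+D-\frac{\pi}{3\sqrt3})H^2$, where $C$ is the constant of \cite{BO} and
\[
\frac DC=\gamma+\frac{L'}{L}(1,\chi_{-3})+\frac{\log3-1}2+\sum_{q\equiv2\,(3)}\frac{\log q}{q^2-1}+3\sum_{p\equiv1\,(3)}\frac{\log p}{(p-1)(p+2)}.
\]
This corrects the value of $D$ in the October 2023 version of \cite{BO}. As a check, for $\tau=1$ and $H^2=199$ the count is $181$. Our main terms give about $177$, and the ones printed there give about $300$.

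\subsection*{A lattice point problem}
Each $G$-polynomial corresponds to $n$ integral generators of one $G$-field, so we count lattice points field by field. Summing over fields goes back to Schmidt \cite{Sch}. The difficulty lies in the \emph{skew} fields, which have a generator of size $H$ but no basis of that size. They are responsible for the extra term in Theorem~\ref{sthree}.

We bound their contribution in two ways. If the short vectors span a large subspace, their products bound the discriminant. Otherwise we treat the short vectors as integral points on quotients $V/G$ and count these directly, using an iterated determinant method.

\subsection*{Further remarks}
We do not claim optimal error terms for groups that are not large, or for fixed trace when non-real roots occur. In the cubic case we only replace $H^\eps$ by a power of $\log H$. For $n\ge168$ we use a theorem of Lemke Oliver \cite{LO}, which rests on the classification of finite simple groups.

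Implied constants may depend on $G$, $\tau$ and $\eps$. We write $m=n-1$ and $\rd(K)=\Delta_K^{1/n}$, and $R_K$ is the product of the ramified primes, so $R_K\le\rd(K)^2$. The group $D_k$ is dihedral of order $2k$, and $F_{20}=\mathbb F_5\rtimes\mathbb F_5^\times$.

\section{The lattice of trace-zero integers}

Let $K$ be a $G$-field, and fix an identification of its Galois group with $G$. The lattice $\Lambda=\{x\in\OO_K:\Tr x=0\}$ has covolume $\sqrt{n\Delta_K}/\nu_K$. Let $\lambda_1\le\dots\le\lambda_m$ be its successive minima, and put $\lambda_0=1$. The map $x\mapsto nx-\Tr x$ sends $\OO_K$ to $\Lambda$ with kernel $\ZZ$. So if a subspace of $K$ of dimension greater than $i$ is spanned by integers of size $O(P)$, then $\lambda_i\ll P$.

\subsection{Successive minima}
The first lemma is standard, cf.\ \cite{BST}.

\begin{lemma}\label{pair}
We have $\prod\lambda_i\asymp\Delta_K^{1/2}$, $\lambda_m\ll\lambda_i\lambda_{m-i}$ and $\lambda_m\ll\rd(K)$.
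\end{lemma}
\begin{proof}
The first claim is Minkowski's theorem. Let $A,B\subset K$ be subspaces with $\dim A+\dim B>n$. No $cA$ with $c\ne0$ is orthogonal to $B$ under the trace form, so the products $ab$ span $K$. This gives the second claim. Multiplying over $i$ gives the third.
\end{proof}

Let $V$ be an irreducible rational representation of $G$, with a stable lattice $V_\ZZ$ and a fixed basis of $V_\ZZ$. A \emph{$V$-point of size $P$} in $K$ is a nonzero equivariant map $V_\ZZ\to\OO_K$ taking the basis to elements with $\|x\|\le P$. Its image generates $K^{\ker V}$. Let $U(r)$ be the $\QQ$-span of the $x\in\Lambda$ with $\|x\|\le r$.

\begin{lemma}\label{blocks}
There are irreducible subrepresentations $V_j\subset K$ and numbers $P_j$ such that $U(r)=\bigoplus_{P_j\le r}V_j$ for all $r$. Each $V_j$ is spanned by a $V_j$-point of size $O(P_j)$, and the lattices involved come from a finite list depending only on $G$.
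\end{lemma}
\begin{proof}
Fix a decomposition of $\QQ[G]$ into minimal left ideals $I$. The norm is $G$-invariant, so each $U(r)$ is $G$-stable. Let $U'$ be the sum of the $V_j$ already chosen, and let $x$ be a shortest vector of $\Lambda$ outside $U'$. For some $I$ we have $Ix\not\subset U'$. Take $V_j=Ix$ and $P_j=\|x\|$, with the point $y\mapsto yx$ on $I\cap\ZZ[G]$.
\end{proof}

Thus the minima are the $P_j$, each repeated $\dim V_j$ times. The line $\QQ\sqrt d$ of a quadratic subfield of discriminant $d$ has $P_j\asymp|d|^{1/2}$.

We use Kneser's theorem for fields \cite{HLX}. It says that for nonzero subspaces $A,B\subset K$, the span $AB$ of the products satisfies $\dim AB\ge\dim A+\dim B-\dim S$, where $S$ is the field $\{x:xAB\subset AB\}$. Vemulapalli \cite{Ve} has applied such theorems to successive minima.

\begin{lemma}\label{growth}
Let $W\ni1$ be a $G$-stable subspace of dimension $w$ which generates $K$ and is spanned by integers of size $O(P)$. Put $h=w-1$ if $W/\QQ$ is irreducible, and $h=w/2$ otherwise. Then $\lambda_i\ll P^k$ whenever $k\ge1$ and $i<w+(k-1)h$.
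\end{lemma}
\begin{proof}
It suffices to show that $\dim W^{k+1}\ge\dim W^k+h$ when $W^{k+1}\ne K$. The stabilizer $S$ of $W^{k+1}$ is then a proper $G$-stable subfield, so $W\not\subset S$. Kneser's theorem for $W^k$ and $WS$ shows that the dimension grows by at least $\dim WS-\dim S$. This is at least $\max(\dim S,w-\dim S)\ge w/2$. If $W/\QQ$ is irreducible, then $W\cap S=\QQ$ and it is at least $w-1$.
\end{proof}

\subsection{Counting in one field}

\begin{lemma}\label{ball}
Let $H$ be sufficiently large in terms of $n$ and $\tau$. A real-rooted monic $f$ of trace $\tau$ has $H(f)\le H$ if and only if $a_2\ge-H^2$.
\end{lemma}
\begin{proof}
Shifting roots of size $O(H)$ by $\tau/n$ changes $a_k$ by $O(H^{k-1})$. So it suffices to show that $|e_k|\le0.95|e_2|^{k/2}$ for $k\ge3$, where the $e_k$ are the elementary symmetric functions of real numbers $x_i$ with sum zero. In terms of power sums,
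\[
e_2=-\tfrac12p_2,\quad e_3=\tfrac13p_3,\quad e_4=\tfrac18p_2^2-\tfrac14p_4,\quad e_5=\sum x_i^3(\tfrac15x_i^2-\tfrac16p_2).
\]
So $|e_k|/p_2^{k/2}\le\frac13,\frac18,\frac16$ for $k=3,4,5$, which suffices. For $k\ge6$ use $|\prod(1+x_iz)|\le\exp(|e_2||z|^2)$. Cauchy's estimate then gives $|e_k|\le(2\mathrm e|e_2|/k)^{k/2}$.
\end{proof}

\begin{lemma}\label{count}
Let $n\ge3$ and $\lambda_m\ll H$. Consider the generators $\alpha\in\OO_K$ of $K$ of root height at most $H$.
\begin{enumerate}
\item[(a)] Their number is $\Delta_K^{-1/2}H^n(\omega_K+O(\lambda_m/H))$.
\item[(b)] If $\nu_K\mid\tau$, the number of trace $\tau$ is $(n\Delta_K)^{-1/2}H^m(\nu_K\omega_K^0+O(\lambda_m/H))$.
\item[(c)] If $K$ is real and $n\ge10$, then $\lambda_m/H$ may be replaced by $(\lambda_m/H)^2$ in \textup{(b)}.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper subfield has codimension at least two. So non-generators contribute $O((\lambda_m/H)^2)$ inside each bracket.

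We use Davenport's lemma in the form \cite[Theorem~1.3]{BW}. For sets of diameter $O(H)$ in a semialgebraic family in $\RR^k$, and a lattice with minima $\mu_i$, the number of lattice points is the volume over the covolume, up to $O(\sum_{j<k}H^j/\mu_1\cdots\mu_j)$. This gives (a). After translation by $-\tau/n$, the region in (b) lies between the trace-zero regions of heights $H\pm O(1)$. This gives (b).

In (c) the region is a ball of squared radius $2H^2+O(1)$, by Lemma~\ref{ball}. Bentkus and G\"otze \cite{BG} proved the following for $m\ge9$ and $r\ge1$. If $Q$ is a quadratic form on $\RR^m$ with eigenvalues in $[1,q]$, the number of $x\in\ZZ^m+a$ with $Q(x)\le r^2$ is the volume times $1+O_{m,q}(r^{-2})$, uniformly in $a$. Take a reduced basis of $\Lambda$ and multiply its $i$th vector by $\lceil\lambda_m/\lambda_i\rceil$. The resulting sublattice has Gram matrix with all eigenvalues $\asymp\lambda_m^2$. Apply the theorem to each of its cosets.
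\end{proof}

\section{Fields of bounded discriminant}

Call $\beta\ge1$ \emph{admissible} for $G$ if there are $O(Y^{\beta+\eps})$ $G$-fields with $\rd(K)\le Y$. Let $\NN$ be the class of groups whose chief factors are all central, except for at most one of order $3$. It contains the nilpotent groups and is closed under quotients. The method of this section is that of \cite{KM,EV,LO}; we need explicit exponents for small groups.

\begin{lemma}\label{lift}
Let $N$ be an abelian minimal normal subgroup of $G$, of exponent $q$. Let $d$ be the size of the orbit of a nontrivial character of $N$, so that $d\le\min(|N|-1,n/|N|)$, and $d=1$ if $N$ is central. Each $G/N$-field $K'$ has a subfield $F$ of degree $d$ such that there are $O(R^\eps|\Cl_F[q]|)$ $G$-fields with $K^N=K'$ and $R_K\mid R$.
\end{lemma}
\begin{proof}
Let $A$ be the stabilizer of the character, and let $F$ be its fixed field. Let $\mathcal G$ be the Galois group of the maximal extension of $\QQ$ unramified outside $nR\infty$. The lifts of $\mathcal G\to G/N$ to $G$ number $O(|H^1(\mathcal G,N)|)$. The character embeds $N$ in $\operatorname{Ind}_A^G\mathbb F_q$, and the induced map on $H^1$ has bounded kernel. By Shapiro's lemma its target is the group of $\mathbb F_q$-valued Galois characters of $F$ unramified outside $nR\infty$. By class field theory this has order $O(R^\eps|\Cl_F[q]|)$.
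\end{proof}

\begin{proposition}\label{beta}
The following exponents are admissible.
\begin{enumerate}
\item[(a)] $2$ for $G\in\NN$, and $\frac54$ for $C_5$.
\item[(b)] $3$ if $n\le35$ and $G\ne F_{20}$; also $4$ for $F_{20}$ and $\frac{14}5$ for $D_5$.
\item[(c)] $n/12+\frac52$ if $36\le n<168$.
\item[(d)] $3.05\sqrt n$ if $n\ge168$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (d) follows from \cite[Theorem~1.5]{LO}: there are $O(X^{c_0/\sqrt n+\eps})$ $G$-fields with $\Delta_K\le X$, where $c_0<3.05$.

Let $G$ be solvable. Apply Lemma~\ref{lift} along a chief series. This gives fields $F_i\subset K$ of degrees $d_i$, with class group torsion of orders $h_i$, such that $\sum_{R_K=R}\prod h_i^{-1}\ll R^\eps$. Divide by $R$ and sum over $R\le Y^2$. The number of fields with $\rd(K)\le Y$ is therefore
\begin{equation}\label{max}
\ll Y^\eps\max_{\rd(K)\le Y}R_K\prod h_i.
\end{equation}
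Central factors have $h_i=1$, and in general $h_i\ll\Delta_{F_i}^{1/2+\eps}\le Y^{d_i/2+O(\eps)}$.

Over quadratic fields with $\Delta_F\le X$ we have $\sum|\Cl_F[3]|\ll X$ by \cite{DH}, and $\sum|\Cl_F[5]|\ll X^{7/5+\eps}$ by \cite{EPW}. We may use these averages in the sum over $R$, since $\Delta_F\mid4R$. The first removes from \eqref{max} the $h_i$ of one chief factor of order $3$. This gives (a); for $C_5$ use $R_K\le Y^{5/4}$. The second replaces $h_i$ by $\Delta_F^{2/5}$ when $G=D_5$.

Let $n\le35$. The non-central chief factors have orders at least $3$, with product at most $n/2$. After removing one of order $3$, at most one is left. It has $d\le3$, unless $G=F_{20}$ and $d=4$. For $d\le3$ we have $R_K\Delta_F^{1/2}\ll Y^3$. Indeed a tame prime $p$ contributes at most $p^{3/2}$ to the left side if its ramification index in $K$ is $2$, and at most $p^2$ otherwise. This proves (b).

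For (c), a single non-central factor has $d\le\sqrt n\le n/6+1$. Several non-central factors of orders $b_i$ have $\sum d_i\le\sum(b_i-1)\le n/6+1$. So \eqref{max} settles the solvable groups. The other groups of order below $168$ are $A_5$, $S_5$ and two central extensions of $A_5$ by $C_2$. There are $O(X)$ quintic fields of discriminant at most $X$ \cite{Bh}. So $5$ is admissible for the first two groups, and $7$ for the last two by Lemma~\ref{lift}.
\end{proof}

\section{Fields with small points}

A tuple $(V_1,\dots,V_r)$ of nontrivial irreducible rational representations of $G$ is \emph{faithful} if their sum is. Put $v_i=\dim V_i$. We say the tuple has \emph{excess} $\xi\ge0$ if, for all $1\le P_i\le T$, the number of $G$-fields having a $V_i$-point of size $P_i$ for every $i$ is
\[
\ll T^{\xi+\eps}\prod P_i^{v_i}.
\]
An excess for a faithful subtuple is an excess for the tuple.

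\subsection{The determinant method}
We adapt the method of Bombieri and Pila \cite{BP}, in the parametrized form of \cite{PW}, to invariant polynomials. At each step we keep the localization gained in the previous ones.

\begin{proposition}\label{det}
Let $V$ be faithful and irreducible of dimension $v\ge4$. Put $d_1=v$, $d_2=2$ and $d_j=1$ for $j\ge3$. Define
\[
\eta_{v+1}=0,\qquad \eta_j=\eta_{j+1}+d_j^{-1/j}(n^{1/j}-\eta_{j+1}).
\]
Then $O(P^{\eta_1+\dots+\eta_v+\eps})$ $G$-fields have a $V$-point of size $P$.
\end{proposition}
\begin{proof}
The images of the basis form a vector $x\in\CC^v$, with $|x|\ll P$, whose coordinates generate $K$. Its Galois conjugates form a free orbit under the dual action of $G$. Hence invariant polynomials with integer coefficients take integer values at $x$. Also $\bar x=cx$ for some $c\in G$ with $c^2=1$. Fixing $c$, we may assume that $x$ lies in the real form $X=\{x:\bar x=cx\}$ of $\CC^v$.

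We show by descending induction on $j$ that these points are covered by
\[
O\big(P^{\sum_{i>j}i(\eta_i-\eta_{i+1}+\eps)}\big)
\]
sets $Z\cap B$. Here $B\subset X$ is a ball of radius $\rho\asymp P^{1-\eta_{j+1}}$, and $Z$ is a $G$-stable variety over $\QQ$ of dimension at most $j$ and of degree bounded in terms of $G$ and $\eps$. The case $j=v$ is trivial. The case $j=0$ is the proposition, because $\sum i(\eta_i-\eta_{i+1})=\sum\eta_i$.

Take such a set with $j\ge1$. We may assume that $Z$ is the $G$-orbit of a $\QQ$-irreducible variety and contains one of our points. The set $Z\cap B$ is semialgebraic, of bounded complexity and real dimension at most $j$. By the Yomdin--Gromov theorem \cite{PW}, for each $r$ it is the union of the images of $O_r(1)$ maps $x_0+\rho\psi$. Here $x_0$ is the centre of $B$ and $\psi:(0,1)^j\to X$ has $C^r$ norm $O(1)$. Cut $(0,1)^j$ into cubes of side $\sigma\asymp P^{-(\eta_j-\eta_{j+1}+\eps)}$. The image of each cube lies in a ball of radius $O(P^{1-\eta_j})$. If $\dim Z<j$ we are done, so let $\dim Z=j$ and $d=\deg Z$.

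\emph{The degree.} A geometric component of $Z$ of degree $e$ has affine span of dimension at most $j+e-1\le je$. The directions of all these spans generate a nonzero $G$-stable subspace defined over $\QQ$. By irreducibility it is $\CC^v$. Hence $jd\ge v$, and so $d\ge d_j$.

\emph{The invariants.} Let $A_k$ be the space of functions on $Z$ given by rational polynomials of degree at most $k$. Then $\dim A_k=(d+o(1))k^j/j!$, uniformly for bounded $d$. The upper bound is Chardin's inequality $\dim A_k\le d\binom{k+j}j$ \cite{Ch}. The lower bound follows by generic projection to a hypersurface.

Choose a rational linear form $l$ separating the orbit of one of our points on $Z$. The square of the Vandermonde determinant of the $gl$ is invariant and nonzero on $Z$, hence nonzero on each component. So $f\mapsto(\sum_gg(fl^i))_{0\le i<n}$ embeds $A_k$ in $(A_{k+m}^G)^n$. Therefore $\dim A_k^G\ge(d/n-o(1))k^j/j!$.

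Let $M$ be large and put $\mu=\frac j{j+1}M(j!M)^{1/j}$. Below, $o(1)$ refers to $M\to\infty$. We have three facts.
\begin{enumerate}
\item There are orbit sums of monomials $f_1,\dots,f_M$, linearly independent on $Z$, with $\sum\deg f_i\le(1+o(1))(n/d)^{1/j}\mu$.
\item Any $M$ monomials in $x-x_0$ which are linearly independent on $Z$ have total degree at least $(1-o(1))d^{-1/j}\mu$.
\item If $r$ is large in terms of $M$, then $M$ functions of bounded $C^r$ norm, evaluated at $M$ points of one cube, have determinant $O(\sigma^{(1-o(1))\mu})$.
\end{enumerate}
The first two follow from the dimension estimates. The third is the usual consequence of Taylor's theorem.

\emph{The determinant.} Write $f_i(x_0+\rho z)=\sum_\alpha c_{i\alpha}z^\alpha$, so that $c_{i\alpha}\ll P^{\deg f_i}(\rho/P)^{|\alpha|}$. Let $x_1,\dots,x_M$ be points of ours coming from one cube. Expand $\det(f_i(x_k))$ by the Cauchy--Binet formula. Only sets of monomials which are independent on $Z$ contribute. By the three facts, the determinant is $O(P^{\mu\theta})$ with
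\[
\theta=d^{-1/j}(n^{1/j}-\eta_{j+1})-(\eta_j-\eta_{j+1}+\eps)+o(1)\le-\eps+o(1).
\]
Here we used $d\ge d_j$ and $\eta_{j+1}<n^{1/j}$. Fix $M$ so that $\theta<0$. The determinant is an integer, so it vanishes for large $P$.

Thus a nonzero rational combination $f$ of the $f_i$ vanishes at all our points from this cube. Being rational and invariant, $f$ vanishes on no component of $Z$. So $Z\cap\{f=0\}$ has dimension less than $j$ and bounded degree. This completes the induction.
\end{proof}

\subsection{Bounds for the excess}

\begin{lemma}\label{irr}
A faithful irreducible $V$ of dimension $v$ has the following excesses.
\begin{enumerate}
\item[(a)] If $v\le3$: $0$ for $C_3,C_4,C_6$; $n/2$ for $C_2,S_3,D_4,D_6$; $3$ for $A_4$; and $9$ for the other groups, which contain $A_4$ and have $n\ge24$.
\item[(b)] $10$ for $F_{20}$.
\item[(c)] $\max\big(0,\ \beta(m+v/2)^2/(nv)-v\big)$ for any admissible $\beta$.
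\item[(d)] If $4\le v\le n/2$: $n/2+4.1$ for $n\ge36$, and $n/2-3$ for $n\ge168$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use the list of irreducible finite subgroups of $\mathrm{GL}_v(\QQ)$ for $v\le3$. The groups $C_2,S_3,D_4,D_6$ are reflection groups with degrees $(2)$, $(2,3)$, $(2,4)$, $(2,6)$. For $v=3$ the group is conjugate to a group of signed permutations, and the full group of these has degrees $(2,4,6)$. A basic invariant of degree $k$ takes $O(P^k)$ values, and these values determine $K$ up to $O(1)$ choices.

For $A_4$, the squares of the three coordinates are the roots of a cubic with square discriminant. There are $O(P^6)$ choices of its first two coefficients, and these determine $I$ in the identity $4I^3=J^2+27\,\mathrm{disc}$. The divisor bound leaves $O(P^\eps)$ choices of $J$, which determines the third coefficient.

For $C_3,C_4,C_6$ we have $(g-1)V_\ZZ\supset6V_\ZZ$ for all $g\ne1$. So a coordinate $y$ of the point lies in every prime above a ramified $p>3$. Such $p$ divide the positive integer $\Tr(y\bar y)\ll P^2$. Thus $R_K\ll P^2$, and Lemma~\ref{lift} applies.

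(b) Here $v=4$, and $V$ has a vector with stabilizer of index $5$. So $K$ is the splitting field of one of $O(P^{2+3+4+5})$ trace-zero quintics.

(c) Lemma~\ref{growth} gives $\Delta_K^{1/2}\ll P^S$, where $S=\sum_{k\ge0}(m-kv)_+\le(m+v/2)^2/(2v)$.

(d) In Proposition~\ref{det} we have $\eta_j=n^{1/j}$ for $j\ge3$ and $\eta_1\le\eta_2+n/v$. By convexity, $n^{1/j}-1\le\frac5j(n^{1/5}-1)$ for $j\ge5$. So an excess is
\[
g(n,v)=\frac nv+\sqrt{2n}+(3-\sqrt2)n^{1/3}+n^{1/4}-4+5(n^{1/5}-1)\log\frac v4.
\]
This has no local maximum in $v$, so it is at most $\max(g(n,4),g(n,n/2))$. Both functions are concave for $n\ge36$, with slope less than $\frac12$ at $n=36$. Both are less than $22.1$ at $n=36$ and less than $69$ at $n=168$.
\end{proof}

\begin{lemma}\label{tuple}
Put $c=\frac12$ if $G\in\NN$, and $c=\frac7{10}$ otherwise. Every faithful tuple has excess $cn$. If none of its members is faithful, it has excess $\max(cn/2+1,\,2cn/3)$.
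\end{lemma}
\begin{proof}
First take one faithful $V$. Lemma~\ref{irr}(a),(b) cover $v\le3$ and $F_{20}$. The bound in (c) decreases with $v$, so for $v\ge4$ and $n\ge5$ it gives the excess
\begin{equation}\label{four}
\frac n2-3+\frac1{2n}\quad(\beta=2),\qquad\frac{3n}4-\frac52+\frac3{4n}\quad(\beta=3),
\end{equation}
or $0$ if this is negative. This covers $G\in\NN$ and $n\le35$. For $n\ge36$ use (d) if $v\le n/2$, and (c) with $\beta\le n/4$ if $v>n/2$.

Now take a minimal faithful tuple with $r\ge2$, and use induction on $n$. The subgroups $N=\bigcap_{i<r}\ker V_i$ and $N'=\ker V_r$ are nontrivial, and $K=K^NK^{N'}$. If both have order at least $3$, we count the two subfields separately and get the excess $2cn/3$. If $|N'|=2$, minimality forces $r=2$, and we exchange the two members.

So assume $|N|=2$. Then $N$ is central and acts on $V_r$ by $\pm1$. Let $p$ be an odd prime ramified in $K$ but not in $K^N$. Its inertia group is $N$, so a coordinate $y$ of the $V_r$-point lies in every prime above $p$. Hence $p^{n/2}$ divides $\mathrm N_{K/\QQ}(y)$, and the product of these primes is $O(P_r^2)$. By Lemma~\ref{lift}, each $K^N$ gives $O(P_r^2T^\eps)=O(P_r^{v_r}T^{1+\eps})$ fields $K$. This gives the excess $cn/2+1$.
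\end{proof}

\section{Skew fields}

Put $T=4n^{3/2}H$, and call $K$ \emph{skew} if $\lambda_m>T$. Let $W=\QQ+U(T)$ and $w=\dim W$. An integer $\alpha\in K$ of root height at most $H$ has conjugates of size at most $2H$, so $\|n\alpha-\Tr\alpha\|\le T$ and $\alpha\in W$. The number of such $\alpha$ of any given trace is $O(\prod_{1\le i<w}T/\lambda_i)$.

We sum this product over the skew fields in which $W$ generates $K$, separately for each isomorphism type of $W$. We say that we \emph{save} $s$ if the sum is $O(T^{m-s+\eps})$.

\begin{lemma}\label{save}
Let $\beta\le n/2$ be admissible. We save each of the following amounts.
\begin{enumerate}
\item[(A)] $\lfloor n/2\rfloor+1-2\beta$, if $w>n/2$.
\item[(B)] $n-w+1-\dfrac{2\beta}n-\beta\Big(\dfrac{2n}w-1-\dfrac{7w}{8n}\Big)$, if $w\le n/2$. This is concave in $w$.
\item[(C)] $n-w-\xi$, if the constituents of $W/\QQ$ have excess $\xi$.
\end{enumerate}
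\end{lemma}
\begin{proof}
Part (C) follows from Lemma~\ref{blocks} on dividing the $P_j$ into dyadic ranges.

For the others, note that $\lambda_m\ll T^n$. Divide the fields into $O(T^\eps)$ classes in which $\lambda_i\asymp T^{\ell_i}$. We suppress errors $O(1/\log T)$ in inequalities between the $\ell_i$. Put $\theta=2\beta/n\le1$. A class has $O(T^{\theta\sum\ell_i+\eps})$ fields, so on it we save
\[
\sum_{i=0}^m\big(\min(\ell_i,1)-\theta\ell_i\big).
\]

(A) Put $L=\ell_m\ge1$. Lemma~\ref{pair} gives $\ell_i+\ell_{m-i}\ge L$. Since $\ell_i\le1$ for $i\le n/2$, it follows that $L\le2$. The terms $i$ and $m-i$ together give at least $(1-\theta)L$ if both exponents are at most $1$. In all cases they give at least $1-\theta L$. For even $n$ the innermost pair has both exponents at most $1$, so the total is at least $n/2-1+L-\beta L$. For odd $n$ the middle term is at least $(1-\theta)L/2$, so the total is at least $(m+L)/2-\beta L$. Both expressions are smallest at $L=2$.

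(B) Put $a=\ell_{w-1}\le1$ and $y=2n/w$. Lemma~\ref{growth} gives $\sum_{i\ge w}\ell_i\le aS$, where
\[
S=n-w+\sum_{k\ge2}(n-kw/2)_+\le n-w+\frac w4\Big(y-\frac32\Big)^2=\frac n2\Big(y-1-\frac7{4y}\Big).
\]
The terms with $i<w$ give at least $(1-\theta)a$. So we save $n-w+a(1-\theta-\theta S)$, which is smallest at $a=1$.
\end{proof}

We will use the following standard consequence of the divisor bound. If $a,b,k$ are nonzero integers of size $T^{O(1)}$, then $aX^2+bY^2=k$ has $O(T^\eps)$ integer solutions of size $T^{O(1)}$.

\begin{proposition}\label{skew}
Let $n\ge5$ and $G\not\cong S_3$. For every type of $W$ we save more than $\frac13$. We save at least $1$ if $G\in\NN$, and more than $2$ if $G$ is large.
\end{proposition}
\begin{proof}
We take $\beta$ from Proposition~\ref{beta}.

\emph{Case 1: $G\in\NN$.} If $n=5$ or $7$, the trace-zero space is irreducible and the sum is empty. For $C_6$, either $W$ contains the quadratic character, with $w\le4$ and $\xi=1$, or it does not, with $w\le5$ and $\xi=0$. So (C) saves $1$.

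Let $n\ge8$. If $w>n/2$, then (A) saves $\lfloor n/2\rfloor-3$. Let $w\le n/2$. If no constituent is faithful, (C) and Lemma~\ref{tuple} save $\min(n/4-1,n/6)$. If a faithful constituent has dimension at least $4$, (C) and \eqref{four} save more than $2$. All these amounts are at least $1$, and they exceed $2$ for $n\ge13$.

Otherwise $G$ is $D_4$ or $D_6$, and (C) saves $1$ unless $w=n/2$. For $D_6$ and $w=6$, (B) saves more than $1$.

For $D_4$ and $w=4$ we have $W=\QQ\oplus V\oplus\QQ\sqrt d$, with $\dim V=2$ and $d\ll T^2$ squarefree. If $V$ has size about $P$, then $K$ is the splitting field of an integral polynomial $t^4-at^2+b$ with $a\ll P^2$ and $b\ll P^4$. One of $b$, $a^2-4b$ and $b(a^2-4b)$ has the form $du^2$. The last condition reads $(8b-a^2)^2+16du^2=a^4$. So each $d$ allows $O(P^4T^\eps)$ pairs $(a,b)$. The sum is then $\ll T^{3+\eps}P^2\sum_d|d|^{-1/2}\ll T^{6+\eps}$, and we save $1$.

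\emph{Case 2: $G\notin\NN$ and $n\le35$.} For $w>n/2$, (A) saves at least $\frac25$. Let $w\le n/2$.

If $G$ is $D_5$, $A_4$ or $F_{20}$, then $W$ contains the unique faithful irreducible representation. By Lemma~\ref{irr} it has excess $4.47$, $3$ or $10$ respectively. So (C) saves more than $\frac12$, except for $F_{20}$ with $w=10$. There (B) saves $0.35$.

All other groups in this case have $n\ge14$ and $\beta=3$. If $8\le w\le n/2$, then (B) saves more than $0.9$: its values at the endpoints are $n/4-4+15/n$ and $n/2-107/16-6/n$, and $n\ge16$. If $w\le7$, then (C) saves $n-7-\xi$, and we have the following possibilities.
\begin{itemize}
\item No constituent is faithful. Then $\xi=7n/15$.
\item A faithful constituent has $v\le3$. Then $\xi=9$ and $n\ge24$.
\item A faithful constituent has $v\ge5$. Then $\xi=3n/5-3$, by Lemma~\ref{irr}(c).
\item A faithful constituent has $v=4$. Then \eqref{four} applies. Also $n\ge20$, since $D_7$, $D_9$ and the generalized dihedral group of $C_3^2$ have no such representation.
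\end{itemize}
In each case we save more than $0.4$.

\emph{Case 3: $36\le n<168$.} Here (A) saves more than $2$. For $3n/8\le w\le n/2$, evaluating (B) at the endpoints shows that we save at least $\min(0.29n-10.02,\ 0.28n-6.41)$. For $w<3n/8$, Lemmas~\ref{irr} and~\ref{tuple} give $\xi=n/2+4.1$, so (C) saves $n/8-4.1$. These amounts exceed $\frac13$, and they exceed $2$ for $n\ge50$.

\emph{Case 4: $n\ge168$.} Here (A) saves $\lfloor n/2\rfloor+1-6.1\sqrt n>2$. For $w\le n/2$, Lemmas~\ref{irr} and~\ref{tuple} give $\xi=n/2-3$, so (C) saves $3$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{real}}

By Proposition~\ref{beta} we may take $\beta\le n/2-1$, with strict inequality unless $n=6$. For large $G$ we may take $\beta<n/2-2$. In particular the series $c_G$ and $c_G(\tau)$ converge.

Sum Lemma~\ref{count}(b) over the fields that are not skew, and divide by $n$. These fields have $\rd(K)\ll H^2$. By Lemma~\ref{pair} the total error is
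\[
\ll H^{m-1}\sum_{\rd(K)\ll H^2}\rd(K)^{1-n/2}.
\]
This is $O(H^{m-1})$, or $O(H^{m-1+\eps})$ if $n=6$. Skew fields have $\rd(K)\gg H$, so completing the series in the main term costs $O(H^{m-n/2+\beta+\eps})$. The generators of skew fields are bounded by Proposition~\ref{skew}. This proves the first formula of Theorem~\ref{main}.

The second formula follows in the same way from Lemma~\ref{count}(a), since the bound for skew fields is uniform in the trace and there are $O(H)$ traces. For Theorem~\ref{real} use Lemma~\ref{count}(c). The series $\sum\rd(K)^{2-n/2}$ converges, and the skew fields save more than $2$.

It remains to prove optimality. Fix a $G$-field $K$ and let $H$ be a large multiple of $n$. All $\alpha\in\OO_K$ of trace $H$ within a small fixed multiple of $H$ of the point $H/n$ have root height exactly $H$. So $N_G$ jumps by $\gg H^{n-1}$ at $H$, while the main term is continuous. Next, by Lemma~\ref{ball}, $N_G^+(H;\tau)$ is constant on $k\le H^2<k+1$ for large integers $k$. The main term varies by $\gg H^{n-3}$ on this interval. \qed

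\section{Proofs of Theorems~\ref{sthree} and~\ref{small}}

\begin{proof}[Proof of Theorem~\ref{sthree}]
The fields that are not skew give $c_G(\tau)H^5+O(H^{4+\eps})$ as above. The trace-zero space is $V^2\oplus\QQ\sqrt d$, with $\dim V=2$ and $d$ the discriminant of the quadratic subfield. Let $\Delta'$ be the absolute discriminant of a cubic subfield. Then $\Delta_K=\Delta'^2|d|$, so the part of $\Lambda$ in $V^2$ has covolume $\asymp\Delta'$. There are $O(X)$ cubic fields with $\Delta'\le X$ \cite{DH}. Hence the fields with $V^2\subset W$ together contain $O(H^4\log H)$ of our elements in $\tau/6+V^2$. This covers the skew fields with $w=5$.

If $w=4$, then $d\ll T^2$, and $K$ splits an integral cubic $t^3+At+B$ with $A\ll P^2$ and $B\ll P^3$, where $P$ is the size of $V$. We have $27B^2+du^2=-4A^3$. So each $d$ allows $O(P^2T^\eps)$ cubics with $A\ne0$, while $A=0$ gives $O(P^3)$ cubics in all. These fields contribute $O(H^{4+\eps})$.

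Call a generator $\alpha$ \emph{degenerate} if the conjugates of $\alpha-\tau/6$ span an irreducible representation. All our generators in fields with $w=3$ are degenerate. By the bounds above, the other fields contain $O(H^{4+\eps})$ degenerate generators. So it suffices to count all degenerate generators.

They are the pure tensors in $V\otimes\operatorname{Hom}_G(V,K)$, shifted by $\tau/6$. Thus
\[
\alpha=\frac\tau6+\frac1{54}(y_1r_1+y_2r_2+y_3r_3),
\]
where $y\in\ZZ^3$ is primitive with distinct entries of sum zero, and the $r_i$ are the roots of a rational cubic $t^3+At+B$ with group $S_3$. Each polynomial comes from exactly $12$ triples $(y,A,B)$. The $\ZZ[S_3]$-span of $y$ contains three times every integer vector of sum zero. So integrality of $\alpha$ forces $A,B\in\ZZ$. It is then a congruence condition on $(\tau,y,A,B)$ to a fixed modulus.

For fixed $y$, the height condition defines a semialgebraic region with $A\ll(H/|y|)^2$ and $B\ll(H/|y|)^3$. Its area is $a(y)H^5(1+O(1/H))$, with $a(y)\ll|y|^{-5}$. The error in Davenport's lemma is $O((H/|y|)^3)$, and so is the number of cubics whose group is not $S_3$. Summing over $|y|\ll H$ gives $c'(\tau)H^5+O(H^4)$.

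A degenerate $\alpha$ has trace $\tau/2$ to the quadratic subfield, so $c'(\tau)=0$ for odd $\tau$. For even $\tau$, take $\alpha=2\theta_1-\theta_2$, where the $\theta_i$ are the roots of an integral $S_3$-cubic of trace $\tau/2$. This gives $\gg H^5$ examples.

When the trace is free, the error terms are multiplied by $H$. Counting the triples $(\tau,A,B)$ in the same way gives $c'H^6+O(H^5)$ with $c'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
\emph{The group $C_3$.} For trace one, the following parametrization recovers the count in \cite{O2}. Let $K$ have conductor $\mathfrak f$. The projection of $\OO_K$ to the trace-zero plane is a free $\OO_E$-module of rank one and covolume $\mathfrak f/\sqrt3$. So if $\alpha$ projects to $\mu\in\OO_E$, then $\tau^2-3a_2=\mathfrak f\,\mathrm N(\mu)$. The trace modulo $3$ is $\pm\mu$ modulo $\sqrt{-3}$ if $K$ is tame, and is zero otherwise.

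The series $\sum\mathfrak f^{-s}$ equals $(\Pi(s)-1)/2$ over tame fields and $9^{-s}\Pi(s)$ over wild ones. Hence the $k$th coefficient of $F_\tau$ counts the polynomials with $\tau^2-3a_2=k$. By Lemma~\ref{ball} we must sum the coefficients up to $X=3H^2+O(1)$. We have
\[
\Pi(s)=\zeta_E(s)(1-3^{-s})\prod_{q\equiv2\,(3)}(1-q^{-2s})\prod_{p\equiv1\,(3)}(1-3p^{-2s}+2p^{-3s}).
\]
The Euler products are $O(\log^2X)$ for $\operatorname{Re}s\ge\frac12+1/\log X$. Apply Perron's formula with height $X$, and move the contour to this line. Weyl's bound for $\zeta$ and the convexity bound for $L(s,\chi_{-3})$ show that the horizontal segments give $O(X^{1/3+\eps})$. The fourth moments of both functions up to height $Y\le X$ are $O(Y\log^4X)$. So the vertical segment gives $O(X^{1/2}\log^7X)$. The value of $D$ follows by logarithmic differentiation at $s=1$.

\emph{The group $C_4$.} Let $K$ correspond to a character $\psi$ of conductor $\mathfrak f$, and let $\psi^2$ have conductor $d$. Then $\Delta_K=\mathfrak f^2d$, so the two numbers $P_j$ are $\asymp d^{1/2}$ and $\asymp\mathfrak f^{1/2}$. Only fields with $\mathfrak f\ll H^2$ contribute, and Lemma~\ref{count}(b) applies to all of them.

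Write $\psi=\psi_0\chi$. Here $\psi_0$, of conductor $\mathfrak f_0\asymp d$, collects the component at $2$ and the components of order $4$. The character $\chi$ is quadratic or trivial, of odd squarefree conductor $e$ prime to $\mathfrak f_0$. Then $\nu_K$ depends only on $\psi_0$, and $\omega_K^0$ only on $\psi_0$ and $e\bmod4$. Also $\Delta_K^{1/2}=e\,\mathfrak f_0d^{1/2}$. In each class modulo $4$, the sum of $1/e$ over $e\ll H^2/\mathfrak f_0$ is a bounded positive multiple of $\log H$, plus $O(\mathfrak f_0^\eps)$. The sum over $\psi_0$ converges like $\sum\mathfrak f_0^{-3/2+\eps}$. This gives the main term. The errors total $\ll H^2\sum e^{-1/2}\mathfrak f_0^{-1}\ll H^3$.

\emph{The group $C_2^2$.} The $P_j$ are $\asymp|d_j|^{1/2}$, where the $d_j$ are the three quadratic discriminants. Let $\tau$ be odd. Then $K$ is tame, and the trace of $\alpha$ to each quadratic subfield is irrational. So only fields with all $d_j\ll H^2$ contribute, and Lemma~\ref{count}(b) applies.

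The $|d_j|$ are $ab$, $bc$, $ca$ with $abc$ odd and squarefree. We have $\Delta_K^{1/2}=abc$, and $K$ is real exactly when $a\equiv b\equiv c\pmod4$. By M\"obius inversion, the triples in given classes modulo $4$ have a positive density in boxes, with an error saving a power of the shortest side. Partial summation evaluates $\sum1/abc$ over $ab,bc,ca\ll H^2$ as a positive multiple of $\log^3H$, plus $O(\log^2H)$. The errors total $\ll H^2\sum(bc)^{1/2}/abc\ll H^3\log^2H$.

Let $\tau$ be even. Generators with three nonzero quadratic components number $O(H^3\log^3H)$ by the same computation. The others are $\alpha=\tau/4+(\sqrt A+\sqrt B)/2$, and taking relative traces shows that $A,B\in\ZZ$. The polynomial determines the unordered pair $\{A,B\}$. Integrality is a congruence condition, which holds when $A\equiv(\tau/2)^2$ and $B\equiv0\pmod4$. The height condition defines a semialgebraic region with $A,B\ll H^2$, whose area is a positive multiple of $H^4$ up to $O(H^3)$. Only $O(H^3)$ pairs have $A$, $B$ or $AB$ a square. Davenport's lemma completes the proof.
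\end{proof}

\end{document}
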